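\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=3cm, vmargin=3.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\aV}{\mathcal V}
\newcommand{\fc}{\mathfrak c_\La}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\done}{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\title{The random Weierstrass zeta function.\\
A short proof of the stationarity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sodin, Wennman and Yakir determined when the Weierstrass zeta function of a
stationary planar point process with finite second moment can be corrected to
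a stationary field. We give a short proof of their theorem. The field comes
from Taylor's formula for a smoothly truncated Cauchy kernel, and the
necessity of the spectral condition from interchanging two averages over
circles.
\end{abstract}

\section{Introduction and overview}

Let $\Omega$ be the space of locally finite sets $\La\subset\bC$ with its
usual $\sigma$-algebra, and let $\bP$ be a probability measure on $\Omega$
preserved by the shifts $T_z\La=\La-z$. Write $n_\La$ for the counting measure
of $\La$. Throughout, we assume that $\bE[n_\La(B)^2]<\infty$ for bounded Borel
sets $B$. A random function $V$ is \emph{stationary} if there is a measurable
$F\colon\Omega\to\bC\cup\{\infty\}$ such that, almost surely, $V(z)=F(T_z\La)$
for all $z\in\bC$.

To such a process, Sodin, Wennman and Yakir~\cite{SWY} attach a random
meromorphic function $\zeta_\La$ with a simple pole of residue one at each
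point of $\La$ (see \eqref{eq:zeta} below). With $\fc$ denoting the conditional
intensity of $\La$, they answer the following question.

\begin{question}
When is there a random constant $\Psi\in L^2(\Omega,\bP)$ for which
$\zeta_\La(z)-\Psi-\pi\fc\bar z$ is stationary?
\end{question}

Their main result \cite[Theorem~5.1]{SWY} says that this happens if and only
if $|\xi|^{-2}$ is integrable over the punctured unit disk against the spectral
measure of $\La$, and if and only if the sums $\sum_{1\le|\la|\le R}\la^{-1}$
converge in $L^2(\Omega,\bP)$. We reprove it in full as
Theorem~\ref{thm:main}. Their uniqueness theorem then follows in a few lines.

The main difficulty in \cite{SWY} is to move the center of summation in
$\sum_{|\la|\le R}(z-\la)^{-1}$ from $0$ to $z$. This is done in the ``lunar
lemma'' \cite[Lemma~3.4]{SWY}, by a conditional variance decomposition, a
splitting of frequencies, and a stationary phase bound proved in an appendix.
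We replace this step by a deterministic observation. The terms of the
Weierstrass series are the remainders in the first-order Taylor expansion of the
Cauchy kernel. If the kernel is cut off smoothly, the remainders obey the same
bound, so their sum tends to the Weierstrass series by dominated convergence.
The Taylor polynomial, however, acquires a term in $\bar z$, and this term
produces $\pi\fc\bar z$. For the converse we use the mean value property in
place of the spectral theory of generalized random fields.

No result of \cite{SWY} is assumed. The background facts we quote, all of which
are also used there, are the existence and translation-boundedness of the
spectral measure, the mean ergodic theorem, and the classical size bound for
the Bessel functions $J_0$ and $J_1$.

\paragraph{Related work.}
The computation in Section~\ref{s:sums} is not new: it merges the proofs of
\cite[Lemmas~3.2 and~3.3]{SWY}. The lunar lemma has a precursor for the Poisson
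process in Chatterjee-Peled-Peres-Romik~\cite{CPPR}. Huesmann and
Lebl\'e~\cite{HL} relate the spectral condition to Coulomb energy and
hyperuniformity, relying on \cite{SWY} for the field. We know of no other proof
of the theorem.

The devices we use have classical sources. For lattices, the correction by a
multiple of $\bar z$ goes back to Eisenstein, and obtaining non-holomorphic
terms from a convergence factor goes back to Kronecker and Hecke; see
Weil~\cite{Weil} and Hecke~\cite{Hecke}. Smooth truncation of the Coulomb kernel
underlies Ewald summation~\cite{Ewald}, and Ghosh-Peres~\cite{GP} used smooth
cutoffs for sums of inverse powers over Ginibre points and Gaussian zeros.
Passing from bounded variances to a spectral condition is familiar from the
work of Robinson~\cite{Robinson} and Leonov~\cite{Leonov} on stationary
sequences and processes. The uniqueness argument adapts Nelson's
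proof~\cite{Nelson} of Liouville's theorem.

\paragraph{Organization.}
Section~\ref{s:prel} states the probabilistic background, and
Section~\ref{s:sums} treats sums over disks centered at the origin.
Section~\ref{s:zeta} defines $\zeta_\La$ and contains the Taylor argument.
The theorem is proved in Section~\ref{s:field}.

\paragraph{Notation.}
\begin{itemize}
\setlength\itemsep{-.3em}
\item $\bD$ is the closed unit disk, $m$ is Lebesgue measure, and $\sigma$ is
the uniform probability measure on the unit circle.
\item $\partial$ and $\bar\partial$ are the Wirtinger derivatives.
\item $\widehat\varphi(\xi)=\int e^{-2\pi\ii\xi\cdot x}\varphi(x)\dd m(x)$,
where $\xi\cdot x={\rm Re}(\xi\bar x)$.
\item $\|\cdot\|$ is the norm of $L^2=L^2(\Omega,\bP)$.
\item Sums over $\la$ run over $\La$, and
$n_\La(\varphi)=\sum_\la\varphi(\la)$.
\end{itemize}

\section{Second-order preliminaries}\label{s:prel}

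\subsection{The spectral measure}
By stationarity, $\bE[n_\La]=c_\La m$ for a constant $c_\La$. In particular,
$\La$ almost surely misses any given Lebesgue null set. The spectral measure
$\rho_\La$ is the non-negative measure for which
\begin{equation}\label{eq:parseval}
{\sf Var}\,[n_\La(\varphi)]=\int_\bC|\widehat\varphi|^2\dd\rho_\La
\end{equation}
for all $\varphi\in C_c^\infty(\bC)$. It exists, and its mass on disks of
radius one is uniformly bounded \cite[Ch.~8]{DVJ1}. Therefore
\begin{equation}\label{eq:tail}
\int_{|\xi|\ge1}\frac{{\rm d}\rho_\La(\xi)}{|\xi|^{3}}<\infty .
\end{equation}

Formula \eqref{eq:parseval} remains true for bounded Borel $\varphi$ with
compact support. Indeed, the standard mollifications $\varphi_\varepsilon$
converge to $\varphi$ boundedly and almost everywhere, so
$n_\La(\varphi_\varepsilon)\to n_\La(\varphi)$ in $L^2$ by dominated
convergence. The right-hand sides converge by Fatou's lemma, because
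$\widehat{\varphi_\varepsilon}\to\widehat\varphi$ pointwise and
$|\widehat{\varphi_\varepsilon}|\le|\widehat\varphi|$.

\subsection{The conditional intensity}
Let $\mathcal F_{\sf inv}$ be the $\sigma$-algebra of shift-invariant events,
and put $\fc=\pi^{-1}\bE[n_\La(\bD)\mid\mathcal F_{\sf inv}]$. The mean ergodic
theorem for random measures \cite[Theorem~12.2.IV]{DVJ2} states that
\begin{equation}\label{eq:ergodic}
R^{-2}\,n_\La(R\,\bD)\to\pi\fc\qquad\text{in $L^2$ as $R\to\infty$.}
\end{equation}

\section{Reciprocal sums over disks}\label{s:sums}

For $R\ge1$ and $\ell=0,1,2$, set
\[
\Psi_\ell(R)=\sum_{1\le|\la|\le R}\la^{-\ell}.
\]
By \eqref{eq:ergodic}, $R^{-2}\Psi_0(R)\to\pi\fc$ in $L^2$. For $\ell=1,2$ we
write $\Psi_\ell(\infty)$ for the $L^2$-limit of $\Psi_\ell(R)$, when it exists.
The \emph{spectral condition} is
\begin{equation}\label{eq:SC}
\int_{0<|\xi|\le1}\frac{{\rm d}\rho_\La(\xi)}{|\xi|^2}<\infty .
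\end{equation}

\begin{lemma}\label{lem:sums}
The limit $\Psi_2(\infty)$ always exists. Under \eqref{eq:SC}, so does
$\Psi_1(\infty)$.
\end{lemma}

\begin{proof}
Let $\ell\in\{1,2\}$ and $1\le r<R$. Then
$\Psi_\ell(R)-\Psi_\ell(r)=n_\La(\varphi)$, where
$\varphi(x)=x^{-\ell}\,\done_{\{r<|x|\le R\}}$. On the annulus, the function
$f(x)=x^{-\ell}e^{-2\pi\ii\xi\cdot x}$ satisfies $\bar\partial f=-\pi\ii\xi f$.
So for $\xi\ne0$, Green's formula
$\int\bar\partial f\dd m=\frac1{2\ii}\oint f\dd x$ gives
\begin{equation}\label{eq:fourier}
\widehat\varphi(\xi)=g_R(\xi)-g_r(\xi),\qquad
g_t(\xi)=\frac{\ii}{\xi}\int (tx)^{1-\ell}e^{-2\pi\ii t\xi\cdot x}\dd\sigma(x).
\end{equation}
Since $\widehat\varphi(0)=\int\varphi\dd m=0$, the sum $n_\La(\varphi)$ has mean
zero, and \eqref{eq:parseval} becomes
\[
\|\Psi_\ell(R)-\Psi_\ell(r)\|^2=\int_{\xi\ne0}|g_R-g_r|^2\dd\rho_\La .
\]
Bessel's integral and the bound $|J_k(s)|\lesssim\min\{s^k,s^{-1/2}\}$, valid
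for $k=0,1$ and $s>0$ \cite[Chs.~2 and~7]{Watson}, show that for $t\ge1$,
\begin{equation}\label{eq:bessel}
|g_t(\xi)|=\frac{|J_{\ell-1}(2\pi t|\xi|)|}{t^{\ell-1}|\xi|}
\lesssim\min\bigl\{|\xi|^{\ell-2},\,t^{-1/2}|\xi|^{-3/2}\bigr\}.
\end{equation}
Thus $g_t\to0$ pointwise as $t\to\infty$, with the majorant
$\min\{|\xi|^{2\ell-4},|\xi|^{-3}\}$ for $|g_t|^2$, up to a constant. By
\eqref{eq:tail}, the majorant is $\rho_\La$-integrable over $\bC\setminus\{0\}$
if $\ell=2$, or if $\ell=1$ and \eqref{eq:SC} holds. In these cases
$\Psi_\ell(R)$ is Cauchy in $L^2$, by dominated convergence.
\end{proof}

\section{The zeta function and truncated Cauchy kernels}\label{s:zeta}

\subsection{The Weierstrass series}
The sum $\sum_{|\la|\ge1}|\la|^{-3}$ has expectation $2\pi c_\La$, so it is
almost surely finite. Whenever it is finite, the series
\[
W_\La(z)=\sum_{|\la|<1}\frac1{z-\la}
+\sum_{|\la|\ge1}\Bigl(\frac1{z-\la}+\frac1\la+\frac z{\la^2}\Bigr)
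\]
defines a meromorphic function. The random Weierstrass zeta function of
\cite{SWY} is
\begin{equation}\label{eq:zeta}
\zeta_\La(z)=W_\La(z)-\Psi_2(\infty)z .
\end{equation}

\subsection{Taylor's formula for the truncated kernel}
Fix a smooth function $u$ on $[0,\infty)$ that equals $1$ on $[0,\frac12]$ and
$0$ on $[1,\infty)$, and let
\[
K_R(w)=\frac{u(|w|^2/R^2)}{w}.
\]
Writing $s_\la=|\la|^2/R^2$, we introduce the finite sums
\[
A_R=\sum_{|\la|\ge1}\frac{u(s_\la)}{\la},\qquad
B_R=\sum_{|\la|\ge1}\frac{u(s_\la)-s_\la u'(s_\la)}{\la^2},\qquad
C_R=-\sum_{|\la|\ge1}\frac{u'(s_\la)}{R^2}.
\]
The first of the next two lemmas involves no randomness.

\begin{lemma}\label{lem:taylor}
Let $\La\in\Omega$ satisfy $\sum_{|\la|\ge1}|\la|^{-3}<\infty$. Then for every
$z\notin\La$,
\begin{equation}\label{eq:taylor}
\lim_{R\to\infty}\Bigl[\,\sum_\la K_R(z-\la)+A_R+B_Rz+C_R\bar z\,\Bigr]
=W_\La(z).
\end{equation}
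\end{lemma}

\begin{lemma}\label{lem:abel}
As $R\to\infty$, we have $B_R\to\Psi_2(\infty)$ and $C_R\to\pi\fc$ in $L^2$.
If $\Psi_1(\infty)$ exists, then also $A_R\to\Psi_1(\infty)$ in $L^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
For $|\la|\ge1$, consider the Taylor remainder
\begin{align*}
Q_R(z,\la)&=K_R(z-\la)-K_R(-\la)-z\,\partial K_R(-\la)
-\bar z\,\bar\partial K_R(-\la)\\
&=K_R(z-\la)+\frac{u(s_\la)}{\la}
+z\,\frac{u(s_\la)-s_\la u'(s_\la)}{\la^2}-\bar z\,\frac{u'(s_\la)}{R^2}.
\end{align*}
The bracket in \eqref{eq:taylor} equals
$\sum_{|\la|<1}K_R(z-\la)+\sum_{|\la|\ge1}Q_R(z,\la)$. Each term here coincides
with the corresponding term of $W_\La(z)$ once $R$ is large.

The second derivatives of $K_1$ are $O(|w|^{-3})$ on $\bC\setminus\{0\}$. As
$K_R(w)=R^{-1}K_1(w/R)$, those of $K_R$ satisfy this bound with the same
constant. Hence $|Q_R(z,\la)|\lesssim|z|^2|\la|^{-3}$ for $|\la|\ge2|z|$,
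uniformly in $R$. This covers all but finitely many $\la$, so dominated
convergence applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abel}]
Let $v$ be smooth, constant on $[0,\frac12]$, and zero on $[1,\infty)$. Then
$v(s)=-\int_{1/2}^1v'(t)\done_{\{s\le t\}}\dd t$, so for $R\ge2$,
\[
\sum_{|\la|\ge1}\frac{v(s_\la)}{\la^{\ell}}
=-\int_{1/2}^1v'(t)\,\Psi_\ell(R\sqrt t)\dd t .
\]
By Minkowski's inequality, this tends to $v(0)\Psi_\ell(\infty)$ in $L^2$
whenever $\Psi_\ell(\infty)$ exists. The choices $v=u$, $\ell=1$ and
$v(s)=u(s)-su'(s)$, $\ell=2$ give the claims for $A_R$ and $B_R$. The choice
$v=-u'$, $\ell=0$, together with \eqref{eq:ergodic}, gives
\[
C_R=\int_{1/2}^1u''(t)\,\frac{\Psi_0(R\sqrt t)}{R^2}\dd t
\;\longrightarrow\;\pi\fc\int_{1/2}^1t\,u''(t)\dd t=\pi\fc .\qedhere
\]
\end{proof}

\section{The stationary field}\label{s:field}

\subsection{Existence}

\begin{theorem}[Sodin-Wennman-Yakir]\label{thm:main}
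For a stationary point process $\La$ in $\bC$ with finite second moment, the
following conditions are equivalent.

\smallskip\noindent{\rm (a)} The spectral condition \eqref{eq:SC} holds.

\smallskip\noindent{\rm (b)} The sums $\Psi_1(R)$ have a limit $\Psi_1(\infty)$
in $L^2$.

\smallskip\noindent{\rm (c)} There is $\Psi\in L^2$ such that
$\zeta_\La(z)-\Psi-\pi\fc\bar z$ is stationary.

\smallskip\noindent When they hold, one may take $\Psi=\Psi_1(\infty)$; that is,
$V_\La(z)=\zeta_\La(z)-\Psi_1(\infty)-\pi\fc\bar z$ is stationary.
\end{theorem}

\begin{proof}
\noindent\underline{(a) $\Rightarrow$ (b).} This is contained in
Lemma~\ref{lem:sums}.

\medskip
\noindent\underline{(b) $\Rightarrow$ (c).}
Choose a deterministic sequence $R_j\to\infty$ along which the three limits in
Lemma~\ref{lem:abel} hold almost surely. Define a measurable function on
$\Omega$ by
\[
F(\La)=\lim_{j\to\infty}\sum_\la K_{R_j}(-\la)
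\]
if $0\notin\La$ and the limit exists in $\bC$, and by $F(\La)=\infty$ otherwise.
By Lemma~\ref{lem:taylor}, for almost every $\La$ and all $z\notin\La$,
\[
F(T_z\La)=\lim_{j\to\infty}\sum_\la K_{R_j}(z-\la)
=W_\La(z)-\Psi_1(\infty)-\Psi_2(\infty)z-\pi\fc\bar z=V_\La(z).
\]
For $z\in\La$, both $F(T_z\La)$ and $V_\La(z)$ equal $\infty$.

\medskip
\noindent\underline{(c) $\Rightarrow$ (a).}
Let $V(z)=\zeta_\La(z)-\Psi-\pi\fc\bar z$ be stationary, and write
$M_rV(w)=\int V(w+rx)\dd\sigma(x)$ for its circular means. Suppose that $\La$
contains neither $w$ nor any point of the circle $|z-w|=r$. Then
$V(z)-\sum_{|\la-w|<r}(z-\la)^{-1}$ is harmonic near the closed disk
$|z-w|\le r$, and each subtracted fraction has mean zero over the circle. Hence
\begin{equation}\label{eq:mean}
M_rV(w)=V(w)+\sum_{|\la-w|<r}\frac1{\la-w}.
\end{equation}
Since $\zeta_\La(0)=-\sum_{|\la|<1}\la^{-1}$, we get $M_1V(0)=-\Psi\in L^2$
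almost surely. From here on we use only stationarity, \eqref{eq:mean}, and the
fact that $M_1V(0)\in L^2$.

By \eqref{eq:mean}, $\bE|V(0)|\le\bE|M_1V(0)|+2\pi c_\La<\infty$. Stationarity
and Fubini's theorem then give $M_1M_RV(0)=M_RM_1V(0)$ almost surely. Fix $R>1$
and put $\varphi_R(x)=x^{-1}\done_{\{1<|x|\le R\}}$. Again by \eqref{eq:mean},
almost surely,
\[
\sum_\la\varphi_R(\la-w)=M_RV(w)-M_1V(w)
\]
for all but finitely many $w$ on the unit circle. We integrate against
${\rm d}\sigma(w)$ and interchange the two means:
\[
n_\La(\varphi_R*\sigma)=\int\bigl[M_1V(Rw)-M_1V(w)\bigr]\dd\sigma(w).
\]
Every $M_1V(w)$ has the law of $M_1V(0)$, so the right-hand side has norm at
most $2\|M_1V(0)\|$. By \eqref{eq:parseval}, and \eqref{eq:fourier} with
$\ell=r=1$,
\[
\int_{\xi\ne0}|\widehat\sigma(\xi)|^2\,
|\widehat\sigma(R\xi)-\widehat\sigma(\xi)|^2\,
\frac{{\rm d}\rho_\La(\xi)}{|\xi|^2}\le4\|M_1V(0)\|^2 .
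\]
For $\xi\neq0$, we have $\widehat\sigma(R\xi)=J_0(2\pi R|\xi|)\to0$ as
$R\to\infty$. Fatou's lemma yields
$\int_{\xi\ne0}|\widehat\sigma|^4|\xi|^{-2}\dd\rho_\La<\infty$. This implies
\eqref{eq:SC}, because $|\widehat\sigma|\ge\frac12$ near the origin and
$\rho_\La$ is locally finite.
\end{proof}

\subsection{Uniqueness}
The same tools recover \cite[Theorem~5.4]{SWY}.

\begin{theorem}\label{thm:unique}
Let $\aV$ be stationary. Suppose that, for some random constant $c$, the
function $\aV(z)+\pi c\bar z$ is meromorphic, its poles being the points of
$\La$, each simple with residue one.

\smallskip\noindent{\rm (i)} If \eqref{eq:SC} holds and $\bE|\aV(0)|<\infty$,
then $\aV-V_\La$ is almost surely equal to an
$\mathcal F_{\sf inv}$-measurable random constant.

\smallskip\noindent{\rm (ii)} If $\int\aV\varphi\dd m\in L^2$ for all
$\varphi\in C_c^\infty(\bC)$, then both hypotheses of {\rm (i)} hold, and the
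constant belongs to $L^2$.
\end{theorem}

\begin{proof}
(i) The difference $G=\aV-V_\La$ extends harmonically to $\bC$. By
stationarity, $\bE|G(w)|=\bE|G(0)|<\infty$ for every $w$. Write $G(z)$ and
$G(0)$ as averages over disks of radius $R$. The symmetric difference of these
disks has area $O(R|z|)$, so
$\bE|G(z)-G(0)|\lesssim R^{-1}|z|\,\bE|G(0)|\to0$ as $R\to\infty$. By
continuity, $G$ is almost surely constant. Also $G(0)\circ T_z=G(z)=G(0)$ almost
surely for each $z$, so $G(0)$ has an $\mathcal F_{\sf inv}$-measurable version.

(ii) Identity \eqref{eq:mean} holds for $\aV$, with the same proof. Take a
radial $\varphi\ge0$ of integral one supported in $\{1<|x|<2\}$. Then
$\int\aV\varphi\dd m$ is an average of the means $M_r\aV(0)$, $1<r<2$, each of
which differs from $M_1\aV(0)$ by at most $n_\La(2\bD)$. Thus $M_1\aV(0)\in L^2$,
and the proof of (c) $\Rightarrow$ (a) gives $\bE|\aV(0)|<\infty$ and
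\eqref{eq:SC}. The constant is $M_1G(0)=M_1\aV(0)+\Psi_1(\infty)\in L^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPPR} S. Chatterjee, R. Peled, Y. Peres, D. Romik,
Gravitational allocation to Poisson points.
Ann. of Math. {\bf 172} (2010), 617--671.

\bibitem{DVJ1} D. J. Daley, D. Vere-Jones,
An introduction to the theory of point processes, Vol.~I. Second edition.
Springer, New York, 2003.

\bibitem{DVJ2} D. J. Daley, D. Vere-Jones,
An introduction to the theory of point processes, Vol.~II. Second edition.
Springer, New York, 2008.

\bibitem{Ewald} P. P. Ewald,
Die Berechnung optischer und elektrostatischer Gitterpotentiale.
Ann. Phys. {\bf 369} (1921), 253--287.

\bibitem{GP} S. Ghosh, Y. Peres,
Rigidity and tolerance in point processes: Gaussian zeros and Ginibre
eigenvalues. Duke Math. J. {\bf 166} (2017), 1789--1858.

\bibitem{Hecke} E. Hecke,
Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf
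Funktionentheorie und Arithmetik.
Abh. Math. Sem. Univ. Hamburg {\bf 5} (1927), 199--224.

\bibitem{HL} M. Huesmann, T. Lebl\'e,
The link between hyperuniformity, Coulomb energy and Wasserstein distance to
Lebesgue for two-dimensional point processes.
Probab. Math. Phys. {\bf 7} (2026), 123--173.

\bibitem{Leonov} V. P. Leonov,
On the dispersion of time means of a stationary stochastic process.
Teor. Veroyatnost. i Primenen. {\bf 6} (1961), 93--101.

\bibitem{Nelson} E. Nelson,
A proof of Liouville's theorem.
Proc. Amer. Math. Soc. {\bf 12} (1961), 995.

\bibitem{Robinson} E. A. Robinson,
Sums of stationary random variables.
Proc. Amer. Math. Soc. {\bf 11} (1960), 77--79.

\bibitem{SWY} M. Sodin, A. Wennman, O. Yakir,
The random Weierstrass zeta function I. Existence, uniqueness, fluctuations.
J. Stat. Phys. {\bf 190} (2023); arXiv:2210.09882.

\bibitem{Watson} G. N. Watson,
A treatise on the theory of Bessel functions. Second edition.
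Cambridge University Press, Cambridge, 1995.

\bibitem{Weil} A. Weil,
Elliptic functions according to Eisenstein and Kronecker.
Springer, Berlin, 1976.

\end{thebibliography}
\end{document}
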